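# Non-abelian Hopf cohomology and twisted forms without faithful flatness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nuss and Wambst proved that non-abelian Hopf 1-cohomology classifies twisted forms along a faithfully flat Hopf–Galois extension. We prove a classification that assumes only that the Galois map is surjective. It holds for all reductive group schemes over all commutative rings, acting on arbitrary associative algebras. Over a field, we determine exactly the Hopf algebras with bijective antipode for which it holds. For an affine group scheme of finite type, it holds if and only if the group is geometrically reductive.

## 1. Introduction

### Setting

Let $k$ be a commutative ring and $H$ a $k$-flat Hopf algebra with bijective antipode $\sigma$. Modules and comodules are right ones unless stated otherwise. Coactions are written $\delta(x)=x_0\otimes x_1$, and $X^{\rm co}$ denotes the coinvariants of $X$.

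Let $S$ be an $H$-comodule algebra and $R=S^{\rm co}$. The Galois map is
$$\beta:S\otimes_RS\to S\otimes H,\qquad a\otimes b\mapsto ab_0\otimes b_1 .$$
We say that $H$ *coacts freely* if $\beta$ is surjective, and that $S$ is *Galois* if $\beta$ is bijective. We call $S$ *(faithfully) flat* if it is so as a left $R$-module. Unlike in [NW1], "Galois" includes no flatness assumption.

For an $(H,S)$-Hopf module $M$, the set $\mathrm H^1(H,M)$ of Nuss and Wambst is the pointed set of isomorphism classes of Hopf modules that are isomorphic to $M$ as $S$-modules. This is [NW1, Proposition 2.8 and Theorem 3.1], whose proofs use no finiteness of $H$. We use this description throughout.

For an $R$-module $N_0$, let $\mathrm{Twist}(S/R,N_0)$ consist of the isomorphism classes of $R$-modules $N$ with $N\otimes_RS\cong N_0\otimes_RS$ as $S$-modules. There is a comparison map
$$c:\mathrm{Twist}(S/R,N_0)\to \mathrm H^1(H,N_0\otimes_RS),\qquad N\mapsto N\otimes_RS .$$
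Call $N$ *saturated* if the natural map $\eta_N:N\to (N\otimes_RS)^{\rm co}$ is bijective. Let $\mathrm{Twist}^{\rm sat}(S/R,N_0)$ consist of the saturated twisted forms.

### Previous results

The main theorem of [NW1] says that $c$ is bijective when $H$ is finite and $S$ is Galois and faithfully flat. Brzeziński [B] extended it to faithfully flat Galois comodules of corings, which removes the finiteness of $H$. He also observed that it holds whenever the induction functor is an equivalence. Categorical versions appear in [BCJ] and [M], and more general coefficients are treated in [NW2].

The general results I know that start from a free coaction are the following.

* If $H$ is finitely generated projective, then $S$ is Galois and projective over $R$ on both sides (Kreimer–Takeuchi [KT, Theorem 1.7]).
* If $H$ is co-Frobenius over a field, then $S$ is Galois and flat (Beattie–Dăscălescu–Raianu [BDR]), and even projective (Schauenburg–Schneider [SS]).
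* If $S$ is a relative injective comodule, then induction is an equivalence (Schneider [S, Theorem 3.5]).

When surjectivity of $\beta$ implies bijectivity is one of the two guiding questions of [SS]. These results do not cover, for example, a general free action of $SL_2$ in characteristic $p$.

### New results

Over a field $k$, call an affine group scheme $G$ of finite type *geometrically reductive* if $(G_{\bar k})^0_{\rm red}$ is reductive. It need not be smooth or connected.

**Theorem 1.** *Suppose that one of the following holds:*

1. *$k$ is any commutative ring and $H=\mathcal O(G)$ for a reductive group scheme $G$ over $k$;*
2. *$k$ is a field and $H=\mathcal O(G)$ with $G$ geometrically reductive;*
3. *$H$ is finitely generated projective over $k$, or co-Frobenius over a field.*

*Let $H$ coact freely on an algebra $S$. Then $S$ is Galois and flat, and $M\cong M^{\rm co}\otimes_RS$ for every Hopf module $M$. For every $R$-module $N_0$, the map $c$ restricts to an isomorphism of pointed sets*
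$$\mathrm{Twist}^{\rm sat}(S/R,N_0)\ \cong\ \mathrm H^1(H,N_0\otimes_RS),\tag{$*$}$$
*where the base point on the left is $(N_0\otimes_RS)^{\rm co}$.*

*If moreover $IS\neq S$ for every proper right ideal $I$ of $R$, then all $R$-modules are saturated, so $c$ itself is bijective.*

Case 3 contains the theorem of Nuss and Wambst. It follows formally from [KT] and [BDR], and I claim no novelty for it. The new content lies in cases 1 and 2, for noncommutative $S$ in positive or mixed characteristic. There induction need not be an equivalence (Example 5.3).

The next statement shows that, without faithful flatness, one cannot keep all twisted forms.

**Theorem 2.** *Let $k$ be a field and $S$ any comodule algebra. The map $c$ is surjective for all $N_0=R^n$ if and only if $S$ is Galois and flat. It is bijective for all $N_0=R^n$ if and only if $S$ is Galois and faithfully flat.*

To describe the exact range of Theorem 1 we need a definition. Let $A$ be a flat Hopf algebra over $D$, where $D$ is a field or $\mathbb Z_{(p)}$. A *tensor subfunctor* $\tau$ assigns to each $A$-comodule $V$ a $D$-submodule $\tau V$, subject to three conditions.

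* **(T1)** $f(\tau V)\subset\tau W$ for every comodule map $f:V\to W$.
* **(T2)** $\tau D=D$, and $v\otimes w\in\tau(V\otimes W)$ whenever $v\in\tau V$ and $w\in\tau W$.
* **(T3)** Each $v\in \tau V$ lies in $\tau V'$ for some subcomodule $V'\subset V$ that is finitely generated over $D$.

Call $\tau$ *large* if $\tau A=A$, and *full* if $\tau V=V$ for all $V$. By (T1), $\tau$ commutes with direct sums.

**Theorem 3.** *For a Hopf algebra $H$ with bijective antipode over a field, the following are equivalent.*

* (a) *The map $c$ restricts to a bijection $(*)$ for every free coaction and every $N_0$.*
* (b) *For every Galois $S$ and every $n$, each class in $\mathrm H^1(H,S^n)$ comes from a twisted form of $R^n$.*
* (c) *Every Galois $H$-comodule algebra is flat.*
* (d) *Every free coaction of $H$ is Galois.*
* (e) *Every large tensor subfunctor on $H$-comodules is full.*

**Theorem 4.** *Let $G$ be an affine group scheme of finite type over a field. Then $\mathcal O(G)$ satisfies the conditions of Theorem 3 if and only if $G$ is geometrically reductive.*

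In particular, over every field, the Hopf algebra $k[x]$ with $x$ primitive has a non-flat Galois extension. That extension carries a 1-cocycle that comes from no twisted form.

## 2. The formal part

For a Hopf module $X$, let $\mu_X:X^{\rm co}\otimes_RS\to X$ be multiplication. The maps $\eta$ and $\mu$ are the unit and counit of the adjunction between $-\otimes_RS$ and $(-)^{\rm co}$. Call $X$ *generated* if $\mu_X$ is surjective. Modules of the form $N\otimes_RS$ are generated, and so are sums and quotients of generated modules.

For a comodule $V$, the module $V\otimes S$ is a Hopf module under the diagonal coaction. Every Hopf module $X$ is a quotient of $X\otimes S$.

For an $S$-module $Y$, the *cofree* Hopf module is $Y\otimes H$, with coaction $\mathrm{id}\otimes\Delta$ and action $(y\otimes h)s=ys_0\otimes hs_1$. Its coinvariants are $Y\otimes1$, and $\mu_{Y\otimes H}=Y\otimes_S\beta$.

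The map
$$H\otimes S\to S\otimes H,\qquad h\otimes s\mapsto s_0\otimes hs_1$$
is an isomorphism onto the cofree Hopf module, with inverse $s\otimes h\mapsto h\sigma^{-1}(s_1)\otimes s_0$. Hence
$$\beta\text{ is surjective (bijective)}\iff \mu_{H\otimes S}\text{ is surjective (bijective)}.\tag{1}$$

The next lemma is standard; compare [BW, §28].

**Lemma 2.1.** *The following are equivalent:*

* (i) *$V\otimes S$ is generated for every comodule $V$;*
* (ii) *every $\mu_X$ is bijective;*
* (iii) *$S$ is Galois and flat.*

*They imply all the conclusions of Theorem 1.*

*Proof.* Assume (i), so that every Hopf module is generated. Suppose $\sum_{i=1}^m x_is_i=0$ with $x_i\in X^{\rm co}$. The kernel of the Hopf module map $S^m\to X$ defined by the $x_i$ is generated. So there are $r_{ij}\in R$ and $t_j\in S$ with
$$s_i=\sum_j r_{ij}t_j,\qquad \sum_i x_ir_{ij}=0 .$$
Thus $\sum x_i\otimes s_i=0$, which proves (ii). For $X=S$, these equations are the equational criterion for flatness. Together with (1), this proves (iii).

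Clearly (ii) implies (i). Assume (iii). Then $\mu$ is bijective on cofree modules, and $X\mapsto X^{\rm co}\otimes_RS$ is left exact. Every Hopf module embeds in a cofree one by its coaction, so it is the kernel of a map between cofree ones. This gives (ii).

Now assume the three conditions. The triangle identities of the adjunction show that $\eta_{X^{\rm co}}$ and $\eta_N\otimes_RS$ are always bijective. The first fact says that every $X^{\rm co}$ is saturated. Hence $-\otimes_RS$ and $(-)^{\rm co}$ are inverse equivalences between saturated modules and Hopf modules, which gives $(*)$.

If $IS\ne S$ for all proper right ideals $I$, the flat module $S$ is faithfully flat. The second fact then shows that every $\eta_N$ is bijective. ∎

**Proof of Theorem 2.** The "if" statements follow from Lemma 2.1.

Suppose that $c$ is surjective for all $R^n$. For a comodule $V$ of finite dimension $n$, the Hopf module $V\otimes S$ defines a class in $\mathrm H^1(H,S^n)$, so it is generated. By local finiteness, Lemma 2.1(i) holds. Thus $S$ is Galois and flat.

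If $S$ is not faithfully flat, choose $N\neq0$ with $N\otimes_RS=0$. For a set $J$ of cardinality greater than $|R|$, the module $R\oplus N^{(J)}$ is not isomorphic to $R$, but it has the same image under $c$. ∎

Tensor subfunctors enter as follows.

**Lemma 2.2.** *Let $D\to k$ be a ring map and $A\otimes_Dk\to H$ a Hopf algebra map. For an $A$-comodule $V$, put*
$$\tau_SV=\{v\in V:\ v\otimes1\in (V\otimes_DS)^{\rm co}\,S\}.$$
*Then $\tau_S$ is a tensor subfunctor. Moreover, $\tau_SV=V$ if and only if $V\otimes_DS$ is generated.*

*Proof.* The last assertion, (T1), and $\tau_SD=D$ are immediate. Property (T3) holds because comodules are locally finite, and tensor products and coinvariants commute with filtered colimits.

Let $v\in\tau_SV$ and $w\in\tau_SW$. Write $w\otimes1=\sum y_jt_j$ with $y_j\in(W\otimes_D S)^{\rm co}$ and $t_j\in S$. The maps $g_j:S\to W\otimes_D S$, $s\mapsto y_js$, are Hopf module maps, and so are the maps $\mathrm{id}_V\otimes g_j$. Therefore
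$$v\otimes w\otimes1=\sum_j(\mathrm{id}_V\otimes g_j)(v\otimes1)\,t_j\ \in\ (V\otimes_D W\otimes_D S)^{\rm co}S .$$
This proves (T2). ∎

## 3. The key theorem for $SL_n$

In this section $D=\mathbb Z_{(p)}$, $\Gamma=SL_n$ over $D$ with $n\ge2$, and $A=\mathcal O(\Gamma)$. Tensor products are over $D$.

**Theorem 3.1.** *Every large tensor subfunctor on $\Gamma$-modules is full.*

A *lattice* is a $\Gamma$-module $L$ that is free of finite rank over $D$. We write $\bar L=L/pL$.

Every $\Gamma$-module $X$ is a sum of images of lattices. Indeed, choose a surjection $F\to X$ from a free $D$-module. The preimage of $\delta(X)$ in the comodule $F_{\rm triv}\otimes A$ is torsion-free and maps onto $X$. It is a union of lattices.

A finite-dimensional $\Gamma_{\mathbb F_p}$-module is *tilting* if it and its dual have good filtrations, that is, filtrations by induced modules $H^0(\lambda)$. We use the following standard facts from [J, Part II, Chapters 2–5 and E].

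* **(F1)** Direct sums, duals and tensor products of tilting modules are tilting.
* **(F2)** If $T$ has a good filtration, then $\dim T^\Gamma$ is the coefficient of the trivial character when $\mathrm{ch}\,T$ is expanded in Weyl characters.
* **(F3)** The modules $\bigwedge^i\mathbb F_p^n$ are tilting. Every tilting module is a direct summand of a finite direct sum of tensor products of them.
* **(F4)** The Steinberg module $\mathrm{St}_r=H^0((p^r-1)\rho)$ is self-dual and is the reduction of a lattice. For every finite-dimensional $X$, the module $X\otimes\mathrm{St}_r$ is tilting for all large $r$.

For the last assertion, take $r$ so large that $(p^r-1)\rho\pm\nu$ is dominant for every weight $\nu$ of $X$. Then apply the tensor identity and Kempf's vanishing theorem to $X$ and $X^*$.

The idea of splitting exact sequences by tensoring with Steinberg modules is taken from [CEH, §3.3] and [C]. We need it over $D$.

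**Lemma 3.2.** *If $L$ is a lattice with $\bar L$ tilting, then $L^\Gamma\to\bar L^\Gamma$ is surjective, and the rational cohomology group $H^1(\Gamma,L)$ is zero.*

*Proof.* There is an exact sequence
$$0\to L^\Gamma/pL^\Gamma\to\bar L^\Gamma\to H^1(\Gamma,L)\xrightarrow{\,p\,}H^1(\Gamma,L).$$
The modules $L\otimes\mathbb Q$ and $\bar L$ have the same character. By complete reducibility over $\mathbb Q$ and (F2), we get $\operatorname{rank}L^\Gamma=\dim\bar L^\Gamma$. So the first map is bijective, and $H^1(\Gamma,L)$ is torsion-free. Since $H^1(\Gamma,L)\otimes\mathbb Q=H^1(\Gamma_{\mathbb Q},L\otimes\mathbb Q)=0$, it vanishes. ∎

**Proof of Theorem 3.1.** Let $\tau$ be large, and put $V=\bigoplus_i\bigwedge^iD^n$.

*Step 1. Every lattice $X$ is a quotient of a finite direct sum of tensor powers of $V$.*

By (F1) and (F4), for a suitable Steinberg lattice $Q'$ the lattice $Y=X\otimes Q'\otimes Q'^*$ has tilting reduction. It maps onto $X$ by evaluation. By (F3) there is a surjection $\bar T\to\bar Y$, where $T$ is a finite direct sum of tensor powers of $V$. By Lemma 3.2 applied to $\mathrm{Hom}_D(T,Y)$, it lifts to a $\Gamma$-map $T\to Y$. The lift is surjective by Nakayama's lemma.

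*Step 2. There is a lattice $Q\ne0$ such that the algebra $E=\mathrm{End}_D(Q)$ satisfies $V\otimes1_E\subset\tau(V\otimes E)$.*

The coaction embeds $V$ in $V_{\rm triv}\otimes A\cong A^m$, and $\tau(A^m)=A^m$. By (T3) and (T1), there is a lattice $W$ with $V\subset W\subset A^m$ and $V\subset\tau W$. The counit of $A$ gives a $D$-linear retraction $W\to V$, so $W/V$ is a lattice.

By (F4), choose $Q\neq0$ such that $V\otimes Q$ and $(W/V)\otimes Q$ have tilting reductions. The class of the extension
$$0\to V\otimes Q\to W\otimes Q\to (W/V)\otimes Q\to0$$
lies in $H^1\bigl(\Gamma,\mathrm{Hom}_D((W/V)\otimes Q,\,V\otimes Q)\bigr)$. This group is zero by (F1) and Lemma 3.2. So there is a $\Gamma$-linear retraction $W\otimes Q\to V\otimes Q$. Its adjoint
$$W\to\mathrm{Hom}_D(Q,V\otimes Q)=V\otimes E$$
sends each $v\in V$ to $v\otimes1_E$. Now apply (T1).

*Step 3. With the same $E$, we have $X\otimes1_E\subset\tau(X\otimes E)$ for every $\Gamma$-module $X$.*

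Let $\mathcal C$ be the class of modules with this property. It contains $V$ by Step 2. It contains $D$, because the unit $D\to E$ is $\Gamma$-linear. By (T1) it is closed under direct sums and quotients.

It is also closed under tensor products. Let $X,Y\in\mathcal C$, $x\in X$ and $y\in Y$. By (T2), the element $x\otimes1_E\otimes y\otimes1_E$ lies in $\tau(X\otimes E\otimes Y\otimes E)$. The $\Gamma$-map
$$x\otimes a\otimes y\otimes b\mapsto x\otimes y\otimes ab$$
sends it to $x\otimes y\otimes1_E$.

By Step 1, $\mathcal C$ contains all lattices, and hence all $\Gamma$-modules.

*Step 4. Conclusion.*

Apply Step 3 to $X\otimes E$. This gives $X\otimes E\otimes1_E\subset\tau(X\otimes E\otimes E)$. The $\Gamma$-map
$$x\otimes a\otimes b\mapsto\mathrm{tr}(ab)\,x$$
sends $X\otimes E\otimes1_E$ onto $X$, because $E$ contains a matrix of trace $1$. Hence $\tau X=X$. ∎

## 4. Proof of Theorem 1

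Let $\Gamma$ be a flat affine group scheme over $k$, and $G\subset\Gamma$ a flat closed subgroup. Put $H=\mathcal O(G)$ and $B=\mathcal O(\Gamma)$, with $G$ acting on $B$ by right translation.

We say that $\Gamma/G$ *is affine* if $B$ is Galois and faithfully flat over $C=B^G$. For finitely presented $G$ this holds when the fppf quotient is an affine scheme, since $\Gamma\to\Gamma/G$ is a $G$-torsor.

**Lemma 4.1.** *Suppose that $\Gamma/G$ is affine.*

* (a) *Every $G$-module is a quotient of the restriction of a $\Gamma$-module.*
* (b) *If $H$ coacts freely on $S$, then the Hopf module $B\otimes S$ is generated.*

*Proof.* (a) For a $G$-module $Z$, let $I=(Z\otimes B)^G$ be the induced $\Gamma$-module. Evaluation at the identity is a $G$-map $I\to Z$ [J, I.3.3–3.4]. Lemma 2.1, applied to the comodule algebra $B$, gives $IB=Z\otimes B$. Evaluating this equality at the identity shows that $I\to Z$ is surjective.

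(b) Put $X=B\otimes S$ and $X'=X^{\rm co}S$. The ring $C$ acts on $X$ by Hopf module endomorphisms. The Galois isomorphism of $B$ gives an isomorphism of Hopf modules
$$B_{\rm triv}\otimes_CX\cong B_{\rm triv}\otimes(H\otimes S).$$
The right side is a quotient of a direct sum of copies of $H\otimes S$, so it is generated by (1). Since $B$ is flat over $C$, we have $(B_{\rm triv}\otimes_CX)^{\rm co}=B\otimes_CX^{\rm co}$. Hence $B\otimes_C(X/X')=0$, and faithful flatness gives $X=X'$. ∎

**Theorem 4.2.** *Let $G$ be a flat affine group scheme over $k$. Suppose there are flat commutative $k$-algebras $k_i$, whose spectra jointly cover $\operatorname{Spec}k$, such that each $G_{k_i}$ is a closed subgroup of some $SL_n$ with affine quotient. Then every free coaction of $\mathcal O(G)$ satisfies the conditions of Lemma 2.1.*

*Proof.* We must show that $\operatorname{coker}\mu_X=0$ for every Hopf module $X$. Coinvariants commute with flat base change, and hence so does this cokernel. The hypotheses are preserved by such base change. It therefore suffices to work over each of the rings $k_i\otimes_{\mathbb Z}\mathbb Z_{(p)}$.

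So assume that $k$ is an algebra over $D=\mathbb Z_{(p)}$ and that $G\subset SL_{n,k}$ has affine quotient. Let $\tau_S$ be the tensor subfunctor on $SL_{n,D}$-modules given by Lemma 2.2. It is large by Lemma 4.1(b), hence full by Theorem 3.1.

Let $Z$ be a $G$-module. By Lemma 4.1(a), it is a quotient of an $SL_{n,k}$-module $I$. Regard $I$ as an $SL_{n,D}$-module. Then $I\otimes_DS$ is generated, and so is its quotient $Z\otimes_kS$. This is Lemma 2.1(i). ∎

**Proof of Theorem 1.** We use Matsushima's theorem in the form proved by Alper [A, §9]: over any base, the quotient of a reductive group scheme by a closed reductive subgroup scheme is affine.

*Case 1.* Étale locally on $\operatorname{Spec}k$, the group $G$ is the base change of a split reductive group over $\mathbb Z$ [SGA3, XXII–XXV]. That group is a closed subgroup of some $GL_m\subset SL_{m+1}$ over $\mathbb Z$. The quotient of $SL_{m+1}$ by it is affine, so Theorem 4.2 applies.

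*Case 2.* Work over $\bar k$, embed $G$ in some $SL_n$, and put $G'=G^0_{\rm red}$. Then $SL_n/G'$ is affine, and $SL_n/G'\to SL_n/G$ is finite and surjective. By Chevalley's theorem $SL_n/G$ is affine, so Theorem 4.2 applies.

*Case 3.* Here $S$ is Galois and flat by [KT] and [BDR].

In each case Lemma 2.1 completes the proof. ∎

The following extends the Hilbert 90 theorem of [NW1, Corollary 1.3].

**Corollary 4.3.** *In the situation of Theorem 1, suppose that $R$ is a division ring and that $S$ has invariant basis number. Then $\mathrm H^1(H,S^n)$ is trivial for every $n$.*

*Proof.* Every class comes from a twisted form of $R^n$, which is a free module $R^{(J)}$. From $S^{(J)}\cong S^n$ we get that $J$ is finite, and then that $|J|=n$. ∎

## 5. Proof of Theorem 3

From now on $k$ is a field. We build a Galois extension from any large tensor subfunctor. The construction is a variant of Cohn's algebra of creation and annihilation operators on Fock space, in which only some of the creation operators are allowed.

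**Proposition 5.1.** *Let $\tau$ be a large tensor subfunctor on $H$-comodules. There are a Galois comodule algebra $S$, a comodule $P$ with a colinear left action $S\otimes P\to P$, an element $\Omega\in P^{\rm co}$ and a colinear map $\omega:P\to k$ such that*
$$\omega(\Omega)=1,\qquad S\Omega\subset\tau P .$$
*Moreover, $S$ is flat as a right $R$-module.*

*Proof.* Let $V_i$ run through the finite-dimensional subcomodules of $H$. By largeness, (T3) and (T1), we can choose finite-dimensional subcomodules $W_i\subset H$ with $V_i\subset\tau W_i$. Give $W_i^*$ the dual comodule structure for which the evaluation $W_i^*\otimes W_i\to k$ and the coevaluation $k\to W_i\otimes W_i^*$ are colinear. Put
$$F=\bigoplus W_i,\qquad F_0=\bigoplus V_i\subset \tau F,\qquad F^\vee=\bigoplus W_i^* .$$
Writing $\mathrm T$ for the tensor algebra, define
$$S=\mathrm T(F_0\oplus F^\vee)\big/\bigl(\xi v-\langle\xi,v\rangle\ :\ \xi\in F^\vee,\ v\in F_0\bigr).$$
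The relations span a subcomodule, so $S$ is a comodule algebra.

Let $P=\mathrm T(F)$, let $\Omega=1$, and let $\omega$ be the projection onto degree $0$. Let $v\in F_0$ act on $P$ by left multiplication. Let $\xi\in F^\vee$ act by
$$\xi\Omega=0,\qquad \xi(w_1\otimes\dots\otimes w_r)=\langle\xi,w_1\rangle\,w_2\otimes\dots\otimes w_r .$$
These formulas are colinear and respect the relations, so they define a colinear action of $S$. The action preserves $\mathrm T(F_0)$, which lies in $\tau P$ by (T1) and (T2). Hence $S\Omega\subset\tau P$.

To see that $S$ is Galois, let $(e_a)$ and $(e^a)$ be dual bases of $W_i$ and $W_i^*$. Consider the Hopf module maps
$$V_i\otimes S\to S\to W_i\otimes S,\qquad v\otimes s\mapsto vs,\qquad s\mapsto\sum_a e_a\otimes e^as.\tag{2}$$
By the defining relations, their composite is the inclusion. Since $\mu_S$ is bijective, this inclusion induces the zero map on both $\ker\mu$ and $\operatorname{coker}\mu$.

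Now $H\otimes S$ is the filtered colimit of the $V_i\otimes S$, and $\ker\mu$ and $\operatorname{coker}\mu$ commute with filtered colimits. So $\mu_{H\otimes S}$ is bijective, and $S$ is Galois by (1).

Finally, the right $R$-module $S\cong(H\otimes S)^{\rm co}$ is the filtered colimit of the modules $(V_i\otimes S)^{\rm co}$. By (2), each of these has a transition map that factors through $R$. Hence $\mathrm{Tor}^R_1(S,-)=0$. ∎

**Proposition 5.2.** *Let $\tau$ be large but not full. Choose a finite-dimensional comodule $Z$ and an element $z\in Z\setminus\tau Z$.*

* (a) *For the Galois algebra $S$ of Proposition 5.1, the Hopf module $Z\otimes S$ is not generated. Its class in $\mathrm H^1(H,S^{\dim Z})$ therefore comes from no twisted form, and $S$ is flat over $R$ on the right but not on the left.*
* (b) *There is a free coaction of $H$ that is not Galois.*

*Proof.* Such a $Z$ exists by local finiteness and (T1).

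(a) The map
$$\Phi:Z\otimes S\otimes P\to Z,\qquad y\otimes s\otimes q\mapsto\omega(sq)\,y$$
is colinear. Suppose that $z\otimes1=\sum x_js_j$ with $x_j\in(Z\otimes S)^{\rm co}$. The maps $\varphi_j:P\to Z$, $q\mapsto\Phi(x_j\otimes q)$, are colinear. So $z=\sum\varphi_j(s_j\Omega)\in\tau Z$, a contradiction. The failure of left flatness follows from Lemma 2.1.

(b) We first construct a mirror image of $S$. The Hopf algebra $H^{\rm op}$ has the same comodules as $H$, with the order of tensor products reversed. So $\tau$ is also a large tensor subfunctor for $H^{\rm op}$.

Apply Proposition 5.1 to $H^{\rm op}$ and pass to the opposite algebra. This gives an $H$-comodule algebra $S'$, a colinear right action $P'\otimes S'\to P'$, a coinvariant $\Omega'$ and a colinear functional $\omega'$ with
$$\omega'(\Omega')=1,\qquad \Omega'S'\subset\tau P' .$$
Moreover, the map $S'\otimes S'\to S'\otimes H$, $a\otimes b\mapsto a_0b\otimes a_1$, is surjective. This map is the Galois map followed by $a\otimes h\mapsto a_0\otimes a_1\sigma(h)$. The latter is bijective, with inverse $a\otimes h\mapsto a_0\otimes\sigma^{-1}(h)a_1$. So $H$ coacts freely on $S'$.

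Let $X=S'\otimes Z\otimes S$, an $(S',S)$-bimodule with the diagonal coaction, and let $X_1=S'X^{\rm co}S$. We claim that $X_1\ne X$. The map
$$\Psi:P'\otimes X\otimes P\to Z,\qquad q'\otimes a\otimes y\otimes b\otimes q\mapsto\omega'(q'a)\,\omega(bq)\,y$$
is colinear. Suppose that $1\otimes z\otimes1=\sum a_jx_jb_j$ with $x_j\in X^{\rm co}$. Then
$$z=\sum_j\Psi(\Omega'a_j\otimes x_j\otimes b_j\Omega).$$
By (T2), $\Omega'a_j\otimes b_j\Omega$ lies in $\tau(P'\otimes P)$. Each map $q'\otimes q\mapsto\Psi(q'\otimes x_j\otimes q)$ is colinear. So $z\in\tau Z$, a contradiction, and the claim is proved.

Consider the comodule algebras
$$\Sigma=\begin{pmatrix}S'&X\\0&S\end{pmatrix}\ \supset\ \Sigma_1=\begin{pmatrix}S'&X_1\\0&S\end{pmatrix}\ \supset\ \Lambda=\Sigma^{\rm co}.$$
The algebra $\Sigma_1$ contains $S'\times S$, on which $H$ coacts freely. Hence the composite
$$\Sigma\otimes_\Lambda\Sigma_1\to\Sigma\otimes_\Lambda\Sigma\xrightarrow{\ \beta\ }\Sigma\otimes H$$
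is surjective. In particular, $H$ coacts freely on $\Sigma$.

If $\beta$ were injective, the first arrow would be surjective, so $\Sigma\otimes_\Lambda(\Sigma/\Sigma_1)=0$. But $\Sigma/\Sigma_1=X/X_1$, and its left $\Lambda$-action extends to $\Sigma$ through the projection $\Sigma\to S'$. So $\Sigma\otimes_\Lambda(\Sigma/\Sigma_1)$ maps onto $X/X_1\neq0$. Hence $\Sigma$ is not Galois. ∎

**Proof of Theorem 3.** Assume (e), and let $H$ coact freely on $S$. Take $D=k$ and $A=H$ in Lemma 2.2. By (1), $\tau_S$ is large, so it is full. Lemma 2.1 now gives (a), (c) and (d).

Clearly (a) implies (b), and (c) implies (b) by Theorem 2. By Proposition 5.2, each of (b) and (d) implies (e). ∎

**Example 5.3.** Let $k$ have characteristic $p>0$ and let $n\geq2$. Let $SL_n$ act on
$$S=k\langle x_1,\dots,x_n,y_1,\dots,y_n\rangle/(y_ix_j-\delta_{ij}),$$
with the $x_i$ spanning the standard module $V$ and the $y_i$ spanning its dual. This is the construction of Proposition 5.1 for the single pair $V\subset V$.

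By (2), $\tau_SV=V$. Since copies of $V$ generate $\mathcal O(SL_n)$ as an algebra, $\tau_S$ is large. So the coaction is free and Theorem 1 applies.

The map $s\mapsto\omega(s\Omega)$ is an equivariant retraction of $k\subset S$. Thus the functor $W\mapsto W^{SL_n}$, which is not exact, is a direct summand of $W\mapsto(W\otimes S)^{\rm co}$. So $(-)^{\rm co}$ is not exact on Hopf modules. Hence induction from $R$-modules is not an equivalence, and $S$ is not faithfully flat.

## 6. Proof of Theorem 4

If $G$ is geometrically reductive, Theorem 1 gives condition (a) of Theorem 3. For the converse we construct a large tensor subfunctor that is not full. We start with the additive group. Put $K=\bar k$.

**Lemma 6.1.** *Let $U=\mathbb G_a$ over $K$, and let $Z=K\oplus Kx\subset K[x]=\mathcal O(U)$. There is a large tensor subfunctor $\tau_U$ with $\tau_UZ\ne Z$.*

*Proof.* Identify $U$ with the group of matrices $u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix}$ in $SL_2$. For an $SL_2$-module $W$, let $W_l$ be the weight space of weight $l$, and put $W_{\ge0}=\bigoplus_{l\ge0}W_l$. For a $U$-module $V$, define
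$$\tau_UV=\sum f(W_{\ge0}),$$
where the sum runs over all finite-dimensional $SL_2$-modules $W$ and all $U$-linear maps $f:W\to V$. Properties (T1) and (T3) are clear. Property (T2) holds because weights add under tensor products.

*Largeness.* Let $a,b$ be the standard basis of $K^2$, so that $u_ta=a$ and $u_tb=b+ta$. The substitution $a\mapsto1$, $b\mapsto x$ defines a $U$-map $\mathrm{Sym}^{2d}K^2\to K[x]$. It sends the weight-zero vector $a^db^d$ to $x^d$. So $\tau_UK[x]=K[x]$.

*The module $Z$.* Let $f:W\to Z$ be $U$-linear. Write $u_tw=\sum_jt^je_jw$, where $e_jW_l\subset W_{l+2j}$, and put $\lambda(w)=f(w)(0)$. Then
$$f(w)=\sum_j\lambda(e_jw)\,x^j ,$$
so $\lambda e_j=0$ for $j\ge2$.

Fix $l\geq2$, and let $\lambda_l$ be the composite of $\lambda$ with the projection onto $W_l$. Since the $e_j$ are homogeneous, we also have $\lambda_le_j=0$ for $j\ge2$.

Let $w\in W_{-l}$, and let $g\in SL_2(K)$ be lower triangular. The weights occurring in $gw$ and $e_1gw$ are at most $2-l$, which is less than $l$. Hence $\lambda_l(u_tgw)=0$ for all $t$.

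The products $u_tg$ are dense in $SL_2$, so $\lambda_l$ vanishes on the whole orbit of $w$. A representative of the nontrivial Weyl group element maps $W_{-l}$ onto $W_l$. Therefore $\lambda_l=0$ for all $l\geq2$.

For $w\in W_{\ge0}$ it follows that $\lambda(e_1w)=0$, so $f(w)$ is constant. Thus $x\notin\tau_UZ$. ∎

Now suppose that $G'=(G_K)^0_{\rm red}$ is not reductive. Its unipotent radical $R_u(G')$ contains a central subgroup $U\cong\mathbb G_a$. In the chain
$$U\subset R_u(G')\subset G'\subset G_K,$$
the first two quotients are affine groups and the last is a finite scheme. Affineness of quotients is transitive, by descent of affine morphisms. So $G_K/U$ is affine.

For a $G$-module $V$, put
$$\tau V=\{v\in V:\ v\otimes1\in\tau_U(V\otimes_kK)\}.$$
Properties (T1)–(T3) are inherited from $\tau_U$.

The $\mathbb G_a$-torsor $G_K\to G_K/U$ has an affine base, so it is trivial. Hence $\mathcal O(G_K)$ is, as a $U$-module, a direct sum of copies of $K[x]$. So $\tau$ is large.

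By Lemma 4.1(a), the $U$-module $Z$ of Lemma 6.1 is a quotient of a $G_K$-module $Y$. Regard $Y$ as a $G$-module over $k$. If $\tau Y=Y$, then $\tau_U(Y\otimes_kK)=Y\otimes_kK$. The $U$-linear surjections $Y\otimes_kK\to Y\to Z$ would then give $\tau_UZ=Z$, which is false.

So $\tau$ is not full, and condition (e) of Theorem 3 fails. ∎

## References

* [A] J. Alper, *Adequate moduli spaces and geometrically reductive group schemes*, Algebr. Geom. 1 (2014); arXiv:1005.2398.
* [B] T. Brzeziński, *Descent cohomology and corings*, arXiv:math/0601491.
* [BCJ] F. Borceux, S. Caenepeel, G. Janelidze, *Monadic approach to Galois descent and cohomology*, Theory Appl. Categ. 23 (2010), 92–112.
* [BDR] M. Beattie, S. Dăscălescu, Ş. Raianu, *Galois extensions for co-Frobenius Hopf algebras*, J. Algebra 198 (1997).
* [BW] T. Brzeziński, R. Wisbauer, *Corings and Comodules*, Cambridge University Press, 2003.
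* [C] K. Coulembier, *Monoidal abelian envelopes*, arXiv:2003.10105.
* [CEH] K. Coulembier, I. Entova-Aizenbud, T. Heidersdorf, *Monoidal abelian envelopes and a conjecture of Benson–Etingof*, arXiv:1911.04303.
* [J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., American Mathematical Society, 2003.
* [KT] H. F. Kreimer, M. Takeuchi, *Hopf algebras and Galois extensions of an algebra*, Indiana Univ. Math. J. 30 (1981), 675–692.
* [M] B. Mesablishvili, *On descent cohomology*, Trans. A. Razmadze Math. Inst. 173 (2019).
* [NW1] P. Nuss, M. Wambst, *Non-abelian Hopf cohomology*, arXiv:math/0511712.
* [NW2] P. Nuss, M. Wambst, *Non-abelian Hopf cohomology II: the general case*, arXiv:0706.0638.
* [S] H.-J. Schneider, *Principal homogeneous spaces for arbitrary Hopf algebras*, Israel J. Math. 72 (1990), 167–195.
* [SGA3] M. Demazure, A. Grothendieck, *Schémas en groupes III*, Lecture Notes in Math. 153, Springer, 1970.
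* [SS] P. Schauenburg, H.-J. Schneider, *On generalized Hopf Galois extensions*, arXiv:math/0405184.
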